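\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\ze}{\zeta}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{A $p$-adic approach to Fuglede's conjecture in $\ZZ_p^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of pairwise orthogonal characters on a subset $A$ of a finite Abelian group in terms of the power of $p$ dividing $\abs A$. In particular, the cardinality of a spectral subset of $\ZZ_p^d$ of density $\delta$ is divisible by $p^n$ for some $n\ge d-\sqrt{2d\log(2/\delta)}$, and that of a spectral subset of $\ZZ_2^8$ is a power of $2$. We also prove a direction theorem in $\ZZ_p^3$. It implies that every polynomial of degree at most $10^{-6}\sqrt p$ sums to zero over any spectral subset of $\ZZ_p^3$ that is not a tile. The conjecture in $\ZZ_p^3$ remains open.
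\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fuglede \cite{Fuglede} conjectured that a domain in Euclidean space admits an orthogonal basis of exponentials precisely when it tiles by translations. This is false in dimensions $d\ge2$ \cite{Tao,KM,FMM,Zhang}, and the counterexamples are lifted from finite groups.

Let $G$ be a finite Abelian group. A nonempty set $A\subseteq G$ is a \emph{tile} if $G$ can be partitioned into translates of $A$. A set $B\subseteq\wh G$ is \emph{orthogonal on $A$} if $\sum_{x\in A}\chi(x)\psi(-x)=0$ for all distinct $\chi,\psi\in B$. In that case $\abs B\le\abs A$. When equality holds, $B$ is a \emph{spectrum} of $A$, and $A$ is \emph{spectral}. The discrete form of Fuglede's conjecture asks in which groups the spectral sets are exactly the tiles.

For the groups $\ZZ_p^d$, with $p$ prime, the following is known.
\begin{enumerate}
\item The conjecture holds for $d\le2$ \cite{IMP}. For $p=2$ it holds for $d\le7$; the last case is a computer-assisted theorem of Kadowaki \cite{Kadowaki}.
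\item There are spectral sets that do not tile in $\ZZ_p^4$ for odd $p$, and in $\ZZ_2^{10}$ \cite{FS}.
\item Tiles in $\ZZ_p^3$ are spectral \cite{Aten}. Their structure is now understood, through the proofs of the strong cylinder conjecture \cite{Sziklai,DLZ} and of R\'edei's conjecture \cite{DLZ}.
\item A spectral subset of $\ZZ_p^3$ that does not tile has $kp$ elements with $1<k<p$. There is none for $p\le7$ \cite{FMV}, and none with more than $p^2-p\sqrt p+\sqrt p$ elements \cite{Malikiosis}.
\end{enumerate}

The sets in (2) fail to tile for the same reason as Tao's original example: their cardinality does not divide $\abs G$. One may therefore ask how much of this divisibility survives.

\begin{ques}\label{ques:div}
How small can $\gcd(\abs A,\abs G)$ be when $A\subseteq G$ is spectral?
\end{ques}

The linear programming bound of Malikiosis \cite{Malikiosis} exploits positivity, and applies to large sets. He asks for an approach to $\ZZ_p^3$ that is uniform in small values of $k$.

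\begin{ques}\label{ques:small}
What prevents a set of $kp$ points in $\ZZ_p^3$, with $k$ small, from being spectral?
\end{ques}

We address both questions by reducing the orthogonality relations modulo a prime above $p$. Write $v_p$ for the $p$-adic valuation.

\begin{thm}\label{thm:div}
Let $G$ be a finite Abelian group with Sylow $p$-subgroup $\ZZ_{p^{a_1}}\times\dots\times\ZZ_{p^{a_d}}$. If $A\subseteq G$ is spectral and $\abs A=\delta\abs G$, then
\[v_p(\abs A)\ge v_p(\abs G)-\sqrt{2(a_1^2+\dots+a_d^2)\log(2/\delta)}.\]
\end{thm}

Applying this to each prime, we get in groups of exponent at most $E$
\[\frac{\abs G}{\gcd(\abs A,\abs G)}\le\exp\Big(C_E\sqrt{\log\abs G\,\log(2/\delta)}\Big).\]
So in such groups a spectral set of size $\abs G^{1-o(1)}$ has $\gcd(\abs A,\abs G)=\abs G^{1-o(1)}$. Theorem \ref{thm:div} comes from an exact inequality, Theorem \ref{thm:padic}, which is an equality for the example of \cite{FS} in $\ZZ_2^{10}$. It leaves few possibilities in the two binary dimensions that are still open.

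\begin{cor}\label{cor:binary}
The cardinality of a spectral subset of $\ZZ_2^8$ is a power of $2$. The cardinality of a spectral subset of $\ZZ_2^9$ is a power of $2$ or $48$. A spectral set that does not tile has $32$ elements in the first group, and $32$, $48$ or $64$ elements in the second.
\end{cor}

For Question \ref{ques:small} we obtain a condition that is valid for every $k$, including $k=2$.

\begin{thm}\label{thm:moments}
Let $A\subseteq\ZZ_p^3$ be spectral, with $\abs A=kp$ and $1<k<p$. Then $\sum_{a\in A}g(a)=0$ for every $g\in\FF_p[x_1,x_2,x_3]$ of degree at most $\max\{10^{-6}\sqrt p,\,k/2\}$.
\end{thm}

These are $\Omega(p^{3/2})$ equations in the $3kp$ coordinates of the points of $A$. They imply that no point of $A$ can be separated from the others by a polynomial of degree at most $10^{-6}\sqrt p$. By comparison, $kp$ points in general position are separated in degree about $(6kp)^{1/3}$. The main ingredient is the following three-dimensional relative of the direction theorems of R\'edei--Megyesi and Sz\H onyi \cite{Szonyi}.

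\begin{thm}\label{thm:directions}
Let $B\subseteq\FF_p^3$ have $N$ points, $1\le N\le p^2$. Suppose that every line contains at most $k$ of them, where $k\ge2$, and that every plane contains at most $N/2$ of them. Then no nonzero homogeneous polynomial of degree at most $10^{-6}\sqrt{N/k}$ vanishes on $B-B$.
\end{thm}

For bounded $k$ the exponent $1/2$ is best possible; see Section \ref{sec:conclusion}. We stress that these results do not settle Fuglede's conjecture in $\ZZ_p^3$, and that Theorem \ref{thm:moments} excludes no value of $k$ outright.

The proof of Theorem \ref{thm:padic} is an analogue, over a valuation ring, of the rank argument of Croot, Lev and Pach \cite{CLP}. For $p=2$ it can be read as a statement on Smith normal forms of Hadamard matrices, a classical tool which is also used in \cite{Kadowaki}. Power sums were introduced into direction problems by Lov\'asz and Schrijver \cite{LS}, and used in three dimensions by Ball, G\'acs and Sziklai \cite{BGS}. In Theorem \ref{thm:directions} we use the degree reduction of Guth and Katz \cite{GK}, and an argument with coplanar tangents in the spirit of Ellenberg, Solymosi and Zahl \cite{ESZ}. The point here is to make the bound linear in the degree of the curve.

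Section \ref{sec:spectral} recalls the facts on spectral sets that we need. Section \ref{sec:padic} contains the $p$-adic bound and its consequences, and Section \ref{sec:curves} counts secants whose directions lie on a curve. Theorems \ref{thm:directions} and \ref{thm:moments} are proved in Section \ref{sec:proof}, and Section \ref{sec:conclusion} discusses what is left open.

\section{Spectral sets in $\ZZ_p^d$}\label{sec:spectral}

The material in this section is standard; see \cite{Aten,FMV,Malikiosis}. Put $\ze_q=e^{2\pi i/q}$. We identify $\ZZ_p^d$ with $\FF_p^d$, and with its own dual through $\xi\mapsto\ze_p^{\scal{\xi,\cdot}}$, so that
\[\wh\one_A(\xi)=\sum_{a\in A}\ze_p^{-\scal{\xi,a}}.\]
The minimal polynomial of $\ze_p$ is $1+X+\dots+X^{p-1}$. Hence, for $\xi\ne0$, we have $\wh\one_A(\xi)=0$ if and only if the $p$ hyperplanes $\scal{\xi,\cdot}=t$ contain equally many points of $A$. This condition depends only on the direction of $\xi$.

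A set $B$ is orthogonal on $A$ exactly when $\wh\one_A$ vanishes on $(B-B)\setminus\{0\}$. If $B$ is a spectrum, then the square matrix $(\ze_p^{\scal{a,b}})$ has orthogonal rows as well as columns. So $\wh\one_B$ vanishes on $(A-A)\setminus\{0\}$.

\begin{lemma}\label{lem:basic}
Let $A\subseteq\ZZ_p^3$ have spectrum $B$, with $\abs A=kp$ and $1<k<p$. Then:
\begin{enumerate}
\item every plane through the origin contains some $x\ne0$ with $\wh\one_B(x)\ne0$;
\item every plane contains at most $p$ points of $B$;
\item every line contains at most $k$ points of $B$;
\item for $1\le j\le p-2$, the form $f_j(\xi)=\sum_{a\in A}\scal{a,\xi}^j$ vanishes on $B-B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A plane through the origin has $p^2>kp$ points, so it is orthogonal neither on $A$ nor on $B$. This gives (1). More than $p$ points of a plane determine all the directions of that plane. If they belonged to $B$, the parallel plane through the origin would be orthogonal on $A$, which gives (2).

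Let $L$ be a line with direction $e$. As $\abs A>p$, there are distinct $a,a'\in A$ with $\scal{a-a',e}=0$. Every plane $\scal{a-a',\cdot}=t$ contains exactly $k$ points of $B$, and one of these planes contains $L$. This gives (3).

Finally, if $\xi\in B-B$ is nonzero, then $f_j(\xi)=k\sum_{t\in\FF_p}t^j=0$.
\end{proof}

\begin{lemma}\label{lem:large}
A spectral set $A\subseteq\ZZ_2^d$ with $2^{d-2}$, $2^{d-1}$ or $2^d$ elements is a tile.
\end{lemma}

\begin{proof}
Let $B$ be a spectrum, and let $S=\{x\ne0:\wh\one_B(x)\ne0\}$, which is disjoint from $A-A$. The case $\abs A=2^d$ is trivial, and otherwise $S\neq\varnothing$. If $\abs A=2^{d-1}$, then $A$ tiles with $\{0,x\}$ for any $x\in S$.

If $\abs A=2^{d-2}$, put $g=\one_B-\frac14$. The support of $\wh g$ is $S$, and $g^2=\frac12g+\frac3{16}$. Taking Fourier transforms at some $x\in S$ shows that $x=y+z$ with $y,z\in S$. Then $A$ tiles with the subgroup $\{0,x,y,z\}$.
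\end{proof}

\section{A $p$-adic bound for orthogonal sets}\label{sec:padic}

Write $G=\ZZ_{q_1}\times\dots\times\ZZ_{q_d}\times G'$, where $q_i=p^{a_i}$ and $p\nmid\abs{G'}$. Extend $v_p$ to a valuation $v$ of $\QQ(\ze_{\abs G})$, with valuation ring $R$ and maximal ideal $\mathfrak p$. For $q=p^a$, identify $\ZZ_q$ with $\{0,\dots,q-1\}$ and put
\[w_q(r)=\sum_{i=1}^rv(1-\ze_q^i).\]
Since $\prod_{i=1}^{q-1}(1-\ze_q^i)=q$ and $v(1-\ze_q^i)=v(1-\ze_q^{q-i})$, we have
\begin{equation}\label{eq:symmetry}
0\le w_q(r)\le a,\qquad w_q(r)+w_q(q-1-r)=a.
\end{equation}
In particular $w_p(r)=r/(p-1)$. The \emph{weight} of $r=(r_1,\dots,r_d,r')\in G$ is $w(r)=\sum_iw_{q_i}(r_i)$.

\begin{lemma}\label{lem:newton}
There are functions $c_r:G\to R$ and $\mu_r:\wh G\to R$, indexed by $r\in G$, such that $v(c_r(x))\ge w(r)$ and
\[\chi(x)=\sum_{r\in G}c_r(x)\mu_r(\chi)\qquad(x\in G,\ \chi\in\wh G).\]
\end{lemma}

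\begin{proof}
Expansions of this kind multiply over direct products. On $G'$ take $c_r=\one_{\{r\}}$ and $\mu_r(\chi)=\chi(r)$.

On $\ZZ_q$ we use the Gaussian binomial coefficients $\binom xr_t\in\ZZ[t]$, which vanish for $r>x$. They satisfy the polynomial identities
\[X^x=\sum_r\binom xr_t\prod_{i=0}^{r-1}(X-t^i),\qquad\prod_{i=0}^{r-1}(t^y-t^i)=\binom yr_t\prod_{i=0}^{r-1}(t^r-t^i).\]
Setting $X=t^y$ and $t=\ze_q$ gives
\[\ze_q^{xy}=\sum_{r=0}^{q-1}\binom xr_{\ze_q}\theta_r\binom yr_{\ze_q},\qquad\theta_r=\prod_{i=0}^{r-1}(\ze_q^r-\ze_q^i),\]
and $v(\theta_r)=w_q(r)$.
\end{proof}

\begin{thm}\label{thm:padic}
Let $A\subseteq G$ be nonempty, let $n=v_p(\abs A)$, and let $B\subseteq\wh G$ be orthogonal on $A$. Then
\[\abs B\le\#\{r\in G:w(r)\le n/2\}+\#\{r\in G:w(r)<n/2\}.\]
\end{thm}

\begin{proof}
Denote the two terms on the right by $M$ and $M'$. Let $U$ be the set of $u\in R^B$ such that $\sum_{\chi\in B}u_\chi\mu_r(\chi)=0$ whenever $w(r)\le n/2$. Define $U'$ in the same way with the condition $w(r)<n/2$.

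For $u\in U$, $u'\in U'$ and $x\in G$, Lemma \ref{lem:newton} gives
\[v\Big(\sum_{\chi\in B}u_\chi\chi(x)\Big)>\frac n2,\qquad v\Big(\sum_{\chi\in B}u'_\chi\chi(-x)\Big)\ge\frac n2.\]
Multiply these two sums and add over $x\in A$. By orthogonality the result is $\abs A\sum_\chi u_\chi u'_\chi$, and it has valuation greater than $n$. Hence $\sum_\chi u_\chi u'_\chi\in\mathfrak p$.

The ring $R$ is a discrete valuation ring, and $U$ and $U'$ are kernels of $R$-linear maps to free modules. So they are direct summands of $R^B$. Their images in $(R/\mathfrak p)^B$ therefore have dimensions at least $\abs B-M$ and $\abs B-M'$. We have shown that these images are orthogonal for the standard bilinear form, which is nondegenerate. Thus $(\abs B-M)+(\abs B-M')\le\abs B$.
\end{proof}

For $G=\ZZ_p^d$, let $M_d(s)$ be the number of $r\in\{0,\dots,p-1\}^d$ with $r_1+\dots+r_d\le s$, and put $e=n(p-1)$. The bound then reads
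\begin{equation}\label{eq:elementary}
\abs B\le M_d(\lfloor e/2\rfloor)+M_d(\lceil e/2\rceil-1).
\end{equation}
It is an equality when $A=G$ and $B=\wh G$. For $e=2$ it says $\abs B\le d+2$. This is attained by the spectral sets of size $12$ in $\ZZ_2^{10}$ and of size $6$ in $\ZZ_3^4$ from \cite{FS}.

\begin{proof}[Proof of Theorem \ref{thm:div}]
Put $m=v_p(\abs G)=\sum a_i$ and $n=v_p(\abs A)$. We may assume $n<m$. Choose $r\in G$ uniformly at random. By \eqref{eq:symmetry}, the variables $w_{q_i}(r_i)$ are independent, take values in $[0,a_i]$, and have mean $a_i/2$. Theorem \ref{thm:padic} and Hoeffding's inequality give
\[\delta\le2\,\mathbb P\big(w(r)\le n/2\big)\le2\exp\Big(-\frac{(m-n)^2}{2\sum a_i^2}\Big),\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:binary}]
Let $A\subseteq\ZZ_2^9$ be spectral, and put $n=v_2(\abs A)$. If $\abs A$ is not a power of $2$, then $3\cdot2^n\le\abs A\le512$, so $n\le7$. The bounds given by \eqref{eq:elementary} are as follows.
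\[\begin{array}{c|cccccccc}
n&0&1&2&3&4&5&6&7\\ \hline
\text{bound for }\abs A&1&2&11&20&56&92&176&260\\
3\cdot2^n&3&6&12&24&48&96&192&384
\end{array}\]
The only possibility is $n=4$ and $\abs A=48$. In $\ZZ_2^8$ the bound for $n=4$ is $37+9=46$, so this case disappears as well.

Kadowaki proved that spectral subsets of $\ZZ_2^7$ tile, and that spectral sets of $16$ points tile in every $\ZZ_2^d$ \cite[Corollary 7.1]{Kadowaki}. A spectral set of at most $8$ points can be translated into a subgroup isomorphic to $\ZZ_2^7$. It is spectral there, so it tiles that subgroup and hence the whole group. Together with Lemma \ref{lem:large}, this leaves only the cardinalities listed.
\end{proof}

\section{Secants with directions on a plane curve}\label{sec:curves}

Let $K$ be an algebraic closure of $\FF_p$, and regard directions in $K^3$ as points of the projective plane over $K$. For a finite set $B\subseteq K^3$ and a projective plane curve $Y$, let $I(B,Y)$ be the number of pairs $(b,e)\in B\times Y$ such that the line through $b$ with direction $e$ contains a second point of $B$.

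\begin{prop}\label{prop:secants}
Let $Y$ be irreducible of degree $y$, with $2\le y<p$, and let $\abs B\le p^2$. Then
\[I(B,Y)\le10^4\,y\abs B^{3/2}.\]
\end{prop}

\begin{proof}
Suppose not. Deleting a point that occurs in $t$ of the pairs $(b,e)$ decreases $I$ by at most $2t$. So we may pass to a nonempty subset, of size $n$ say, in which every point lies on at least $5000\,y\sqrt n$ secants with direction in $Y$. We call this subset $B$ again. Note that $\sqrt n>5000\,y$. Put $m=\lfloor\sqrt n/2\rfloor$, so that
\[y\le m<p,\qquad n/5\le m^2\le n/4.\]

\emph{Step 1: coordinates.} Choose linear coordinates in which every difference of distinct points of $B$ has nonzero first coordinate. Write directions as $(1,u,v)$, let $h(u,v)=0$ be the equation of $Y$, and let $F=K(u,v)$ be its function field.

As $2\le y<p$, the derivative $h_v$ is nonzero in $F$. So $d/du$ is a derivation of $F$, with $v'=-h_u/h_v$. We also have $v''\ne0$. Otherwise, at a general point of $Y$, the Taylor coefficients of $v$ of orders $2,\dots,p-1$ would vanish, and the tangent would meet $Y$ with multiplicity at least $p>y$.

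To $b\in B$ we attach the point
\[\gamma_b=(b_2-ub_1,\ b_3-vb_1)\in F^2.\]
These points are distinct. If $\tilde b-b=t(1,u_0,v_0)$, then
\begin{equation}\label{eq:meet}
\gamma_{\tilde b}-\gamma_b=-t\,(u-u_0,\ v-v_0).
\end{equation}

\emph{Step 2: an auxiliary polynomial.} Choose a random set $S\subseteq B$ by keeping each point independently with probability $1/200$. Call $b$ \emph{good} if at least $12\,y\sqrt n$ of the lines through $b$ with direction in $Y$ contain a point of $S\setminus\{b\}$.

The number of such lines is a sum of independent indicators, with mean at least $25\,y\sqrt n$. By Chebyshev's inequality, $b$ is good with probability at least $0.9$. By Markov's inequality, $\abs S\ge n/60$ has probability at most $0.3$, and more than $n/2$ points fail to be good with probability at most $0.2$. We may therefore fix $S$ with $\abs S<n/60$ and with at least $n/2$ good points.

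Let $L_s\subseteq F$ be the space of polynomials in $u,v$ of degree at most $s$. For $s\ge y$ its dimension is $sy-y(y-3)/2$. Consider the polynomials $P(\alpha,\beta)$ of degree at most $m$ with coefficients in $L_m$. They form a $K$-space of dimension at least $m^3y/4$. Each value $P(\gamma_b)$ lies in $L_{2m}$, which has dimension at most $3my$. Since $\abs S<m^2/12$, some such $P\ne0$ vanishes at $\gamma_b$ for all $b\in S$.

If $b$ is good, then by \eqref{eq:meet} the element $P(\gamma_b)\in L_{2m}$ vanishes at more than $2my$ points of $Y$. By B\'ezout's theorem it is zero. Let $Q\in F[\alpha,\beta]$ be the product of the distinct irreducible factors of $P$. Then $Q(\gamma_b)=0$ whenever $b$ is good or belongs to $S$.

\emph{Step 3: a derivative of $Q$ vanishes too.} Let $D=\partial_\alpha+v'\partial_\beta$. We claim that $(DQ)(\gamma_b)=0$ for every good $b$.

For a place $\nu$ of $F/K$ and a nonzero polynomial $T$ over $F$, let $\nu(T)$ be the least valuation of a coefficient of $T$. Put $H(T)=-\sum_\nu\nu(T)$. By the product formula $H(T)\ge0$, and by Gauss's lemma $H$ is additive on products. Let
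\[\epsilon_\nu=\max\{0,-\nu(u),-\nu(v)\},\qquad\eta_\nu=\max\{0,-\nu(v')\}.\]
Then $\sum_\nu\epsilon_\nu\le y$ and $\sum_\nu\eta_\nu\le y^2$. In particular $H(Q)\le H(P)\le my$.

Fix a good $b$, and suppose that $\phi=(DQ)(\gamma_b)$ is nonzero. At every place,
\[\nu(\phi)\ge\nu(Q)-m\epsilon_\nu-\eta_\nu.\]
At most $y^2$ points of $Y$ satisfy $h_v=0$. So there are at least $12\,y\sqrt n-y^2$ points $(u_0,v_0)\in Y$ at which $h_v\ne0$ and for which $\tilde b-b=t(1,u_0,v_0)$ with $\tilde b\in S$ and $t\ne0$.

Such a point gives a place $\nu$ with local parameter $u-u_0$, and $\epsilon_\nu=\eta_\nu=0$ there. Moreover $v-v_0\equiv v'\cdot(u-u_0)$ modulo $(u-u_0)^2$. Taylor's formula and \eqref{eq:meet} yield
\[0=Q(\gamma_{\tilde b})-Q(\gamma_b)=-t(u-u_0)\phi+\rho,\qquad\nu(\rho)\ge\nu(Q)+2.\]
Hence $\nu(\phi)\ge\nu(Q)+1$ at each of these places. Summing over all places gives
\[0=\sum_\nu\nu(\phi)\ge-my-my-y^2+(12\,y\sqrt n-y^2)>0.\]
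This contradiction proves the claim.

\emph{Step 4: counting common zeros.} Since $\deg Q<p$, the polynomial $Q$ remains squarefree over an algebraic closure $\overline F$. Let $T$ be an irreducible factor of $Q$ over $\overline F$.

If $DT\ne0$, then $T\nmid DT$, and hence $T\nmid DQ$. By B\'ezout's theorem and Step 3, at most $m\deg T$ good points $b$ satisfy $T(\gamma_b)=0$.

If $DT=0$, then $T$ is a polynomial in $\beta-v'\alpha$, because $\deg T<p$. So $T$ is linear. If it vanishes at $\gamma_b$ and $\gamma_{\tilde b}$, then $c=b-\tilde b$ satisfies
\[c_3-vc_1-v'(c_2-uc_1)=0.\]
Differentiating gives $v''(c_2-uc_1)=0$. Hence $c_1=c_2=0$, and then $c_3=0$. So $T$ vanishes at no more than one of the points $\gamma_b$.

Summing over the factors $T$, there are at most $m^2\le n/4$ good points. This contradicts the choice of $S$.
\end{proof}

\begin{cor}\label{cor:pairs}
Let $Y$ be as in Proposition \ref{prop:secants}. Let $B$ have $N$ points, at most $k$ of them on any line, where $2\le k\le N\le p^2$. Then at most $6\cdot10^4\,y\sqrt k\,N^{3/2}$ ordered pairs of distinct points of $B$ determine a direction in $Y$.
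\end{cor}

\begin{proof}
Form $B'$ by keeping each point of $B$ independently with probability $1/k$. Consider a pair with direction in $Y$. With probability at least $k^{-2}(1-1/k)^{k-2}\ge1/(3k^2)$, its two points are exactly the points of $B'$ on the line joining them. Distinct ordered pairs with this property make distinct contributions to $I(B',Y)$. So the number of pairs is at most
\[3k^2\,\EE\,I(B',Y)\le3\cdot10^4\,k^2y\,\big(\EE\abs{B'}^2\big)^{3/4}.\]
Finally, $\EE\abs{B'}^2\le2(N/k)^2$.
\end{proof}

\section{Proof of Theorems \ref{thm:directions} and \ref{thm:moments}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:directions}]
Put $\sigma=\sqrt{N/k}$. Suppose that a nonzero form $f$ of degree $j\le10^{-6}\sigma$ vanishes on $B-B$. Then $1\le j<p$ and $\sigma\ge10^6$. Each of the $N(N-1)$ ordered pairs of distinct points of $B$ has its direction on some irreducible component, over $K$, of the curve $f=0$.

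A line or plane of $K^3$ meets $\FF_p^3$ in a set contained in a line or plane of $\FF_p^3$, respectively. So our hypotheses hold over $K$ as well. By Corollary \ref{cor:pairs}, a component of degree $y\ge2$ accounts for at most $6\cdot10^4\,yN^2/\sigma$ pairs.

A linear component corresponds to a class of parallel planes, and it accounts for the pairs that lie in one of these planes. Call a plane \emph{heavy} if it contains more than $10N/\sigma$ points of $B$. In each class, the planes that are not heavy contain at most $10N^2/\sigma$ pairs.

Two distinct planes share at most $k$ points of $B$. So any $s$ distinct planes, containing $n_1,\dots,n_s$ points of $B$, satisfy
\[n_1+\dots+n_s\le N+ks^2/2.\]
If there were $s=\lceil\sigma/2\rceil$ heavy planes, the left side would exceed $5N$, while the right side is at most $3N/2$. So there are fewer than $\sigma/2$ heavy planes in all, and $\sum n_i\le9N/8$ over them. As $n_i\le N/2$, they contain at most $9N^2/16$ pairs.

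Adding up the contributions,
\[N(N-1)\le\frac9{16}N^2+6\cdot10^4\,\frac j\sigma\,N^2\le0.63\,N^2,\]
which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Let $B$ be a spectrum of $A$. Suppose that some monomial of degree $j\le\max\{10^{-6}\sqrt p,k/2\}$ has nonzero sum over $A$. Then $1\le j\le p-2$, because $p$ divides $\abs A$. The multinomial coefficients of order $j$ are nonzero modulo $p$, so the form $f_j$ of Lemma \ref{lem:basic} is nonzero. It vanishes on $B-B$.

By Lemma \ref{lem:basic}, the set $B$ satisfies the hypotheses of Theorem \ref{thm:directions}, with $N/k=p$. Hence $j>10^{-6}\sqrt p$. It remains to show that $j>k/2$.

By Lemma \ref{lem:basic}(1), the directions $x$ with $\wh\one_B(x)\ne0$ meet every projective line, so there are at least $p+1$ of them. As $f_j$ has at most $j$ linear factors, we can choose such an $x$ for which $f_j$ is not identically zero on the plane $x^\perp$. Since $\wh\one_B(x)\ne0$, some plane parallel to $x^\perp$ contains $t\ge k+1$ points of $B$. By Lemma \ref{lem:basic}, $t\le p$, and these points are not collinear.

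Sz\H onyi's theorem \cite{Szonyi} states that $t\le p$ non-collinear points of $\FF_p^2$ determine at least $(t+3)/2$ directions. These directions are zeros of the nonzero binary form $f_j|_{x^\perp}$. So $j\ge(k+4)/2$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem \ref{thm:moments} rules out every set of $kp$ points that has an interpolation polynomial of low degree at one of its points. For example, it rules out all such subsets of a grid $X_1\times X_2\times X_3$ with $\abs{X_1}+\abs{X_2}+\abs{X_3}\le10^{-6}\sqrt p$.

The exponent in Theorem \ref{thm:directions} cannot be improved, even for $k=2$. Following Behrend, take the most populous sphere centred at the origin in $\{1,\dots,L\}^r$. It has $N\ge L^{r-2}/r$ points and at most $(2L)^r$ differences. No three of its points are collinear, and at most $2L$ are coplanar. For large $p$, a suitable linear map to $\FF_p^3$ preserves these properties. The directions of the image lie on a curve of degree at most $2(2L)^{r/2}$. If $r$ and then $L$ are large, this is at most $N^{1/2+\varepsilon}$.

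Further progress in $\ZZ_p^3$ must therefore use more than the fact that a single form vanishes on $B-B$. Two pieces of information are available. All the forms $f_j$ with $j\le p-2$ vanish there, and $B$ itself satisfies the conclusion of Theorem \ref{thm:moments}. We have not been able to turn these into a contradiction, even for $k=2$.

In the binary case, Corollary \ref{cor:binary} reduces the spectral-to-tiling direction in dimensions $8$ and $9$ to Hadamard matrices of orders $32$, $48$ and $64$. We do not know the answer for these orders.

Finally, we know of no example in which the square root in Theorem \ref{thm:div} is needed for fixed $\delta$ as $d$ grows. Is $d-v_p(\abs A)$ bounded in terms of $p$ and $\delta$ alone, for spectral sets $A\subseteq\ZZ_p^d$ of density at least $\delta$? If so, the densities of spectral sets would have no positive accumulation point, and the gap below $1/p$ found in \cite{Malikiosis} would be one instance of a general phenomenon.

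\end{document}
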